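\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pe}[1]{\langle#1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Decomposability of trace class perturbations]{Decomposability of trace class perturbations of normal operators: the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the decomposable trace-class perturbations of diagonalizable normal operators in terms of their Borel series, and show that decomposability can fail only if the matrix of these series is singular along a continuum. For operators with countable point spectra, the threshold on the coefficients turns out to be $\ell^1$. Summability on one side implies decomposability. On the other hand, there is a rank-one perturbation with coefficients in every $\ell^p$, $p>1$, which has no eigenvalues, is not decomposable, and commutes with no non-trivial idempotent. This answers in the negative a question of Gallardo-Guti\'errez and Gonz\'alez-Do\~na, and disproves the decomposability theorem that motivated it.
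\end{abstract}

\maketitle

\section{Introduction}

For about fifty years it was unknown whether a rank-one perturbation of a diagonalizable normal operator must have a non-trivial closed invariant subspace. Foia\c{s}, Jung, Ko and Pearcy \cite{FJKP07} obtained hyperinvariant subspaces when the coefficients of the perturbation are in $\ell^{2/3}$, and Fang and Xia \cite{FX} when they are in $\ell^1$. Further extensions appear in \cite{Klaja, AC, GG1, GG2}. Very recently, Guo, Jiang, Wang and Zhu \cite{GJWZ} proved that every trace-class perturbation of a normal operator has a non-trivial closed invariant subspace.

\medskip

The finer question is whether these operators have a spectral theory. A bounded operator $T$ on a complex Hilbert space $H$ is \emph{decomposable} if, whenever two open sets $U_1,U_2$ cover $\C$, one can write $H=H_1+H_2$ with closed invariant subspaces satisfying $\sigma(T|_{H_i})\subset U_i$. Radjabalipour and Radjavi \cite{RR} settled this question for Schatten class perturbations of normal operators with spectrum on a smooth Jordan curve. For diagonalizable normal operators it has been studied under summability conditions in \cite{FJKP11, AC, GG3}. Putinar and Yakubovich \cite{PY} treated finite-rank perturbations of general normal operators under smoothness assumptions.

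The strongest statement in this direction is the Main Theorem of Gallardo-Guti\'errez and Gonz\'alez-Do\~na in \cite{GG4}. It asserts that a trace-class perturbation $T$ of a diagonalizable normal operator is decomposable if $\sigma_p(T)\cup\sigma_p(T^*)$ is at most countable and the coefficients $t$ of the perturbation satisfy
\begin{equation}\label{log}
\sum |t|^2\log\Big(1+\frac1{|t|}\Big)<\infty .
\end{equation}
That paper closes by asking whether \eqref{log} can be dropped.

\medskip

We show that it cannot, and that the assertion is false even when \eqref{log} holds. We also find the correct summability condition, and a criterion which needs no summability beyond the trace class.

\medskip

Fix an orthonormal basis $\{e_n\}_{n\ge1}$ of $H$ and a bounded sequence $\Lambda=(\la_n)$ in $\C$, and let $D_\Lambda e_n=\la_ne_n$. We write $(u\otimes v)x=\pe{x,v}u$. Every trace-class perturbation of $D_\Lambda$ has the form
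\begin{equation}\label{forma}
T=D_\Lambda+\sum_{k=1}^\infty u_k\otimes v_k,\qquad \sum_{k=1}^\infty\big(\|u_k\|^2+\|v_k\|^2\big)<\infty .
\end{equation}
Put $\al_n^{(k)}=\pe{u_k,e_n}$, $\beta_n^{(k)}=\pe{v_k,e_n}$ and
\[
a_n=\Big(\sum_k|\al_n^{(k)}|^2\Big)^{1/2},\qquad b_n=\Big(\sum_k|\beta_n^{(k)}|^2\Big)^{1/2}.
\]
Let $C_n$ be the rank-one operator on $\ell^2$ with matrix $\big(\al_n^{(k)}\overline{\beta_n^{(j)}}\big)_{j,k}$. The \emph{matrix of Borel series} of $T$ is
\begin{equation}\label{borel}
M_T(z)=I+\lim_{\eps\to0^+}\sum_{|\la_n-z|>\eps}\frac{C_n}{\la_n-z}.
\end{equation}
It is defined at those $z\notin\Lambda$ where the limit exists in the Hilbert--Schmidt norm. The \emph{singular set} $Z(T)$ consists of the points where $M_T(z)$ is defined and is not invertible. For a rank-one perturbation, it is the zero set of $1+\sum_n\al_n\overline{\beta_n}/(\la_n-z)$. By \emph{length} we mean one-dimensional Hausdorff measure.

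\begin{theorem*}
Let $T$ be as in \eqref{forma}.
\begin{enumerate}
\item[(i)] If $T$ is not decomposable, there is a continuum with more than one point which is contained in $Z(T)$ up to a Borel set of zero analytic capacity. In particular, $T$ is decomposable whenever $Z(T)$ has zero length.
\item[(ii)] If $\sum_na_n<\infty$ and $\sigma_p(T)$ has zero length, then $T$ is decomposable. The same holds if $\sum_nb_n<\infty$ and $\sigma_p(T^*)$ has zero length.
\end{enumerate}
Moreover, the summability in {\rm(ii)} cannot be relaxed:
\begin{enumerate}
\item[(iii)] Let $\omega:(0,\infty)\to[0,\infty)$ satisfy $\omega(t)/t\to0$ as $t\to0^+$. There is a rank-one perturbation $T=D_\Lambda+u\otimes v$ whose coefficients $\al_n=\pe{u,e_n}$ and $\beta_n=\pe{v,e_n}$ are non-zero, belong to $\ell^p$ for every $p>1$, and satisfy
\[
\sum_n\big(\omega(|\al_n|)+\omega(|\beta_n|)\big)<\infty,
\]
such that:
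\begin{enumerate}
\item[(a)] $\sigma(T)$ is the unit circle $\T$, and $\sigma_p(T)=\sigma_p(T^*)=\emptyset$;
\item[(b)] all the vectors whose local spectrum is different from $\T$ lie in one closed hyperplane, so $T$ is not decomposable;
\item[(c)] the only idempotents commuting with $T$ are $0$ and $I$.
\end{enumerate}
\end{enumerate}
\end{theorem*}

Two comments are in order. First, the operator in (iii) satisfies the hypotheses of the Main Theorem of \cite{GG4}. Indeed, take $u_k=2^{-k/2}u$ and $v_k=2^{-k/2}v$; then \eqref{log} holds. By (b) and (c), both the decomposability assertion of that theorem and the spectral idempotents of \cite[Section 4]{GG4} fail for this operator. We locate the faulty step in Section \ref{fallo}. The existence of invariant subspaces is not in question, since it follows from \cite{GJWZ}.

Second, (ii) and (iii) together settle the rank-one case in the scale $\ell^p$.

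\begin{corollary}
Let $0<p,q\le2$. The following are equivalent:
\begin{enumerate}
\item every operator $T=D_\Lambda+u\otimes v$ with $(\al_n)\in\ell^p$, $(\beta_n)\in\ell^q$ and $\sigma_p(T)\cup\sigma_p(T^*)$ at most countable is decomposable;
\item $\min\{p,q\}\le1$.
\end{enumerate}
\end{corollary}

\medskip

Let us outline the strategy. Since idempotents need not exist, we do not integrate a resolvent along curves. We work instead with Bishop's property $(\beta)$. In Theorem \ref{caracterizacion} we show that it is equivalent to a statement about analytic functions weighted by $M_T$. Applied to $T$ and $T^*$, this is a necessary and sufficient condition for decomposability.

In Section \ref{sec3} we verify this condition near almost every point, in the sense of analytic capacity, at which $M_T$ is invertible. The maximum principle then removes any totally disconnected exceptional set. The estimates for Cauchy transforms used there are due to Tolsa and to Aleman, Richter and Sundberg \cite{ARS}. Their vector-valued form, and the idea of applying them to trace-class perturbations, come from \cite{GJWZ}.

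In Section \ref{sec4} we construct a Borel series with no zeros off $\T$ which is extremely small on a sequence of thin annuli approaching $\T$. Smallness of an analytic function propagates around each annulus, and this prevents the spectrum from being split. An unbalanced factorization of the residues then removes the eigenvalues, and this is the only step which forces the coefficients out of $\ell^1$. Borel series with such quasi-analytic behaviour go back to Wolff \cite{Wolff} and Beurling \cite{Beurling}. Zero-free Borel series were used by Baranov and Yakubovich \cite{BY} to remove spectrum by rank-one perturbations.

\section{Preliminaries}

We use \cite{LN} as our reference for local spectral theory. The \emph{local spectrum} $\sigma_T(x)$ is the complement of the set of points near which $(T-z)f(z)=x$ has an analytic solution $f$. If $x$ lies in a closed invariant subspace $H_1$, then $\sigma_T(x)\subset\sigma(T|_{H_1})$.

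An operator $T$ has \emph{Bishop's property $(\beta)$} if the following holds for every open set $U$. Whenever $f_j:U\to H$ are analytic and $(T-z)f_j(z)\to0$ locally uniformly, also $f_j\to0$ locally uniformly. Normal operators have this property. By \cite[Theorem 2.5.19]{LN},
\begin{equation}\label{lange}
T\text{ is decomposable}\iff T\text{ and }T^*\text{ have property }(\beta).
\end{equation}

We write $m$ for area measure and $B(z,r)$ for an open disc. The notation $V\Subset U$ means $\overline V\subset U$. Let $T$ be as in \eqref{forma}, put $D=D_\Lambda$, and define Hilbert--Schmidt operators $A:\ell^2\to H$ and $B:H\to\ell^2$ by
\[
Ag=\sum_kg_ku_k,\qquad Bx=(\pe{x,v_k})_{k\ge1}.
\]
Then
\[
T=D+AB,\quad a_n=\|A^*e_n\|,\quad b_n=\|Be_n\|,\quad C_ng=\pe{Ag,e_n}Be_n .
\]
The Hilbert--Schmidt norm of $C_n$ is $a_nb_n$, which is summable. For each disc $V$ we have $\sup_\la\int_V|\la-z|^{-1}dm(z)<\infty$. Hence the series in \eqref{borel} converges absolutely almost everywhere. Since $T^*=D^*+B^*A^*$, we also have
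\begin{equation}\label{adjunto}
M_{T^*}(\bar z)=M_T(z)^*,\qquad Z(T^*)=\{\bar z:z\in Z(T)\}.
\end{equation}

For an analytic function $h:U\to H$, set
\[
\Phi h(z)=\sum_n\frac{\pe{h(z),e_n}}{\la_n-z}\,Be_n .
\]

\begin{lemma}\label{lemaPhi}
Let $V\Subset V'\Subset U$ be discs. The series $\Phi h$ converges absolutely almost everywhere in $V$, and there is a constant $C$, independent of $h$, such that
\[
\Big(\sum_n\sup_V|\pe{h,e_n}|^2\Big)^{1/2}+\int_V\|\Phi h\|\,dm\le C\sup_{V'}\|h\| .
\]
\end{lemma}

\begin{proof}
The mean value inequality gives $\sup_V|\pe{h,e_n}|^2\le C\int_{V'}|\pe{h,e_n}|^2dm$. Summing in $n$ bounds the first term. Next,
\[
\int_V\sum_n\frac{|\pe{h(z),e_n}|\,b_n}{|\la_n-z|}\,dm(z)\le C\sum_nb_n\sup_V|\pe{h,e_n}| .
\]
The Cauchy--Schwarz inequality completes the proof, since $(b_n)\in\ell^2$.
\end{proof}

Suppose that $f,h:U\to H$ and $g:U\to\ell^2$ are analytic and that $(D-z)f=h-Ag$. Solving for $\pe{f,e_n}$ and substituting into $Bf=\sum_n\pe{f,e_n}Be_n$, we obtain
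\begin{equation}\label{identidad}
Bf-g=\Phi h-M_Tg\qquad\text{almost everywhere in }U.
\end{equation}

\begin{theorem}\label{caracterizacion}
The operator \eqref{forma} has property $(\beta)$ if and only if the following holds for every open set $U$. Whenever $g_j:U\to\ell^2$ are analytic and
\begin{equation}\label{hipotesis}
\int_V\|M_Tg_j\|\,dm+\sum_{\la_n\in V}|\pe{Ag_j(\la_n),e_n}|^2\longrightarrow0
\end{equation}
for every disc $V\Subset U$, the sequence $(g_j)$ tends to $0$ locally uniformly.
\end{theorem}

\begin{proof}
Assume the condition. Let $f_j:U\to H$ be analytic with $h_j:=(T-z)f_j\to0$ locally uniformly, and put $g_j=Bf_j$. Then $(D-z)f_j=h_j-Ag_j$, so \eqref{identidad} gives $M_Tg_j=\Phi h_j$. Evaluating the $n$-th coordinate at $\la_n\in U$ gives
\[
\pe{Ag_j(\la_n),e_n}=\pe{h_j(\la_n),e_n}.
\]
By Lemma \ref{lemaPhi}, \eqref{hipotesis} holds, and hence $g_j\to0$. Thus $(D-z)f_j\to0$ locally uniformly. Since $D$ is normal, $f_j\to0$.

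Conversely, let $T$ have property $(\beta)$ and let $(g_j)$ satisfy \eqref{hipotesis}. Fix a disc $V\Subset U$ and define
\[
x_j=\sum_{\la_n\in V}\pe{Ag_j(\la_n),e_n}e_n,\qquad
f_j(z)=\sum_n\frac{\pe{x_j-Ag_j(z),e_n}}{\la_n-z}\,e_n\quad(z\in V).
\]
Then $x_j\to0$, and each coordinate of $f_j$ is analytic in $V$. The $n$-th coordinate is bounded by $a_n\sup_V\|g_j'\|$ if $\la_n\in V$, and by $a_n\|g_j(z)\|/\operatorname{dist}(z,\partial V)$ otherwise. So $f_j:V\to H$ is analytic, and $(D-z)f_j=x_j-Ag_j$.

By \eqref{identidad} and Lemma \ref{lemaPhi}, the analytic functions $Bf_j-g_j$ tend to $0$ in $L^1(V)$, hence locally uniformly in $V$. Therefore
\[
(T-z)f_j=x_j+A(Bf_j-g_j)\longrightarrow0
\]
locally uniformly in $V$. Property $(\beta)$ gives $f_j\to0$, and so $g_j\to0$ locally uniformly in $V$.
\end{proof}

\section{The singular set and analytic capacity}\label{sec3}

Let $\gamma$ denote analytic capacity, extended to arbitrary sets as the supremum over compact subsets. It is invariant under complex conjugation. Sets of zero length have zero capacity, while a continuum with more than one point has positive capacity. By Tolsa's theorem \cite{Tolsa}, a finite union of Borel sets of zero capacity has zero capacity. We quote two further results.

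\smallskip

\noindent\textbf{(A)} \cite[Lemmas 2.5 and 2.6]{GJWZ}. Let $\mu$ be a compactly supported Borel measure of finite variation with values in a separable Hilbert space. The principal value
\[
\mathcal C\mu(z)=\lim_{\eps\to0^+}\int_{|z-\la|>\eps}\frac{d\mu(\la)}{z-\la}
\]
exists in norm outside a Borel set of zero capacity. Suppose that it exists at $a$ and that $|\mu|(B(a,r))=o(r)$. Then for every $\delta>0$ and all small $r$ there are Borel sets $E_r\subset B(a,r)$, with $\gamma(E_r)=o(r)$, such that $\|\mathcal C\mu-\mathcal C\mu(a)\|\le\delta$ almost everywhere on $B(a,r)\setminus E_r$.

\smallskip

\noindent\textbf{(B)} \cite[Lemma B]{ARS}. There are absolute constants $c_0,C_0>0$ with the following property. If $E\subset B(w,r)$ is a Borel set with $\gamma(E)<c_0r$, then every polynomial $p$ satisfies
\[
|p(w)|\le\frac{C_0}{r^2}\int_{B(w,r)\setminus E}|p|\,dm .
\]

\smallskip

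By Taylor approximation and duality, (B) also holds for $\ell^2$-valued functions analytic near $\overline{B(w,r)}$.

\begin{lemma}\label{longitud}
Let $t_n\ge0$ and $\sum_nt_n<\infty$. For all $z$ outside a Borel set of zero length,
\[
\sum_{|\la_n-z|<r}t_n=o(r)\quad(r\to0^+)\qquad\text{and}\qquad\sum_n\frac{t_n^2}{|\la_n-z|^2}<\infty .
\]
\end{lemma}

\begin{proof}
The exceptional set is Borel. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, it suffices to show that it is null for every finite positive measure $\tau$ with $\tau(B(z,r))\le r$ for all $z$ and $r$. Such a measure does not charge $\Lambda$.

Fix $\eta>0$ and an integer $N$. Suppose that $z\notin\Lambda$ and $\limsup_{r\to0}r^{-1}\sum_{|\la_n-z|<r}t_n>\eta$. Then $z$ is the centre of arbitrarily small discs $B(z,r)$ which avoid $\la_1,\dots,\la_N$ and carry mass greater than $\eta r$. By the $5r$-covering lemma, these points form a set of $\tau$-measure at most $5\eta^{-1}\sum_{n>N}t_n$. Letting $N\to\infty$ proves the first assertion.

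For the second, observe that
\[
\int\min\Big\{1,\frac{t_n^2}{|\la_n-z|^2}\Big\}d\tau(z)=\int_0^1\tau\big(B(\la_n,t_n/\sqrt s\,)\big)\,ds\le2t_n .
\]
So the sum of these minima is finite $\tau$-almost everywhere, and then so is the series in the statement.
\end{proof}

Apply (A) to $\mu=\sum_nC_n\delta_{\la_n}$, which takes values in the Hilbert--Schmidt class and satisfies $M_T=I-\mathcal C\mu$. Apply also Lemma \ref{longitud} with $t_n=a_nb_n$. We obtain a Borel set $\mathcal N\supset\Lambda$ of zero capacity, outside which $M_T(a)$ is defined and $|\mu|(B(a,r))=o(r)$.

\begin{theorem}\label{continuo}
Let $U$ be an open set such that $U\cap(Z(T)\cup\mathcal N)$ contains no continuum with more than one point. Let $g_j:U\to\ell^2$ be analytic, and suppose that $\int_V\|M_Tg_j\|\,dm\to0$ for every disc $V\Subset U$. Then $g_j\to0$ locally uniformly in $U$.
\end{theorem}

\begin{proof}
Let $G$ be the open set of points of $U$ having a neighbourhood on which $g_j\to0$ uniformly, and let $F=U\setminus G$.

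We first show that $F\subset Z(T)\cup\mathcal N$. Take $a\in U\setminus(Z(T)\cup\mathcal N)$, so that $M_T(a)$ is invertible. Apply (A) with $\delta=(2\|M_T(a)^{-1}\|)^{-1}$, and choose $r$ with $B(a,2r)\Subset U$ and $\gamma(E_{2r})<c_0r$. Then $\|M_T(z)^{-1}\|\le1/\delta$ almost everywhere on $B(a,2r)\setminus E_{2r}$. For $w\in B(a,r)$, statement (B) gives
\[
\|g_j(w)\|\le\frac{C_0}{r^2}\int_{B(w,r)\setminus E_{2r}}\|g_j\|\,dm\le\frac{C_0}{\delta r^2}\int_{B(a,2r)}\|M_Tg_j\|\,dm .
\]
Hence $a\in G$.

Now suppose that $a\in F$, and take a disc $V\Subset U$ centred at $a$. By hypothesis, the compact set $F\cap\overline V$ is totally disconnected. It therefore has a relatively clopen subset $F_0$ with $a\in F_0\subset V$. Choose an open set $W$ with $F_0\subset W\Subset V$ and $\overline W\cap F=F_0$. The compact set $\partial W$ lies in $G$, so $g_j\to0$ uniformly on $\partial W$. By the maximum principle the same holds on $W$, which contradicts $a\in F$. Thus $F$ is empty.
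\end{proof}

\section{A flat Borel series: the key ingredient}\label{sec4}

For $k\ge1$ put
\[
w_k=4^{-k},\qquad n_k=2^{5^{k+1}},\qquad t_k=n_kw_k,\qquad\eps_k=e^{-t_k/4},
\]
and let $\eps_0=1$. Since $n_k=n_{k-1}^5$ and $t_k\ge\sqrt{n_k}$, we have
\begin{equation}\label{crec1}
\sum_kn_k\sqrt{\eps_{k-1}}<\infty .
\end{equation}
Moreover, for every fixed $b>0$,
\begin{equation}\label{crec2}
w_k^{-1}\,\eps_k^{\,2^{-b/w_k}}\longrightarrow0,
\end{equation}
because $t_k2^{-b/w_k}=2^{5^{k+1}-b4^k-2k}$ grows much faster than $k$. In what follows, $C$ denotes constants independent of $k$ and $z$.

\subsection*{The series}
Write $\rho(z)=\big|\log|z|\big|$. With $n=n_k$ and $t=t_k$, define
\[
\Delta_k(z)=\frac{z^n+z^{-n}}{z^n+z^{-n}-e^t-e^{-t}}=\frac{z^{2n}+1}{(z^n-e^t)(z^n-e^{-t})}.
\]
This rational function equals $1$ at $0$ and at $\infty$, and its zeros lie on $\T$. Its poles are simple and form the set
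\[
\Lambda_k=\{z:z^{n_k}=e^{t_k}\text{ or }z^{n_k}=e^{-t_k}\}.
\]
There are $2n_k$ of them, and $\rho=w_k$ on $\Lambda_k$. The residue at $\la\in\Lambda_k$ has modulus $|\la|\coth(t_k)/n_k\le2/n_k$.

If $\rho(z)\le\frac34w_k$ then $|z^n+z^{-n}|\le2e^{3t/4}$, and if $\rho(z)\ge2w_k$ then $|z^n+z^{-n}|\ge e^{2t}-1$. As $t\ge2^{23}$, it follows that
\begin{equation}\label{cotas}
\begin{aligned}
|\Delta_k(z)|&\le4\eps_k\le1&&\text{if }\rho(z)\le\tfrac34w_k,\\
|\Delta_k(z)-1|&\le\eps_k&&\text{if }\rho(z)\ge2w_k .
\end{aligned}
\end{equation}
Let $\Lambda=\bigcup_k\Lambda_k$, whose set of accumulation points is $\T$, and let
\[
\Omega_k=\{z:\tfrac12w_k\le\rho(z)\le\tfrac34w_k\}.
\]
The set $\Omega_k$ is the union of two closed annuli. Its distance from $\Lambda$ is at least $w_k/6$.

\begin{proposition}\label{serie}
The product $\Delta=\prod_k\Delta_k$ converges and does not vanish on $\C\setminus(\T\cup\Lambda)$. On this set,
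\[
\Delta(z)=1+\sum_{\la\in\Lambda}\frac{c_\la}{\la-z},\qquad\text{where }0<|c_\la|\le\frac{C\eps_{k-1}}{n_k}\text{ for }\la\in\Lambda_k .
\]
Moreover, $|\Delta|\le C\eps_k$ on $\Omega_k$.
\end{proposition}

\begin{proof}
The second estimate in \eqref{cotas} gives convergence to a non-zero limit. On $\Omega_k$, the first estimate applies to $\Delta_j$ for $j\le k$, and the second for $j>k$. This gives the last assertion.

For each $N$ we have the partial fraction expansion
\[
\prod_{j\le N}\Delta_j(z)=1+\sum_{k\le N}\sum_{\la\in\Lambda_k}\frac{c_\la^{(N)}}{\la-z}.
\]
At a point $\la\in\Lambda_k$, the first estimate in \eqref{cotas} applies for $j<k$, and the second for $j>k$. Hence $|c^{(N)}_\la|\le C\eps_{k-1}/n_k$, and $c_\la^{(N)}$ tends to a non-zero limit $c_\la$. These bounds are summable over $\Lambda$, so dominated convergence completes the proof.
\end{proof}

\subsection*{The operator}
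Let $\omega$ be as in the Main Theorem. Choose an infinite set $S$ of positive integers with $\sum_{k\in S}\omega(w_k)/w_k<\infty$. For $k\in S$ put
\[
\Lambda_k^\pm=\{e^{\pm w_k}e^{2\pi ijw_k}:0\le j<4^k\}.
\]
These are subsets of $\Lambda_k$, because $4^k$ divides $n_k$. We factor $c_\la=\al_\la\overline{\beta_\la}$ as follows:
\begin{itemize}
\item $\al_\la=w_k$ if $\la\in\Lambda_k^+$ with $k\in S$;
\item $\beta_\la=w_k$ if $\la\in\Lambda_k^-$ with $k\in S$;
\item $|\al_\la|=|\beta_\la|$ for every other $\la\in\Lambda$.
\end{itemize}
For each $k\in S$ we have prescribed $2/w_k$ coefficients equal to $w_k$. All the other coefficients attached to $\Lambda_k$ are at most $C\sqrt{\eps_{k-1}}$, so they are summable by \eqref{crec1}. Consequently, the coefficients belong to $\ell^p$ for every $p>1$, and
\[
\sum_{\la\in\Lambda}\big(\omega(|\al_\la|)+\omega(|\beta_\la|)\big)<\infty .
\]

Index the orthonormal basis by $\Lambda$, and define
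\[
De_\la=\la e_\la,\qquad u=\sum_\la\al_\la e_\la,\qquad v=\sum_\la\beta_\la e_\la,\qquad T=D+u\otimes v .
\]
For $z\notin\T\cup\Lambda$ and $x\in H$, set
\[
u_z=(D-z)^{-1}u,\qquad v_z=(D^*-\bar z)^{-1}v,\qquad\phi_x(z)=\pe{(D-z)^{-1}x,v}.
\]
Then $\phi_u=\Delta-1$. As $\Delta(z)\ne0$, the resolvent $R(z)=(T-z)^{-1}$ exists and equals
\begin{equation}\label{resolvente}
R(z)=(D-z)^{-1}-\frac{u_z\otimes v_z}{\Delta(z)} .
\end{equation}
In particular,
\begin{equation}\label{formulas}
R(z)u=\frac{u_z}{\Delta(z)},\qquad R(z)^*v=\frac{v_z}{\overline{\Delta(z)}},\qquad\pe{R(z)x,v}=\frac{\phi_x(z)}{\Delta(z)} .
\end{equation}

\begin{proposition}\label{autovalores}
Neither $T$ nor $T^*$ has eigenvalues, and $\sigma(T)=\T$.
\end{proposition}

\begin{proof}
Suppose that $(T-z)x=0$, that is, $(D-z)x=-\pe{x,v}u$. If $z\notin\T\cup\Lambda$, then $x=0$ by \eqref{resolvente}.

If $z=\la\in\Lambda$, the coordinate along $e_\la$ gives $\pe{x,v}\al_\la=0$. Hence $\pe{x,v}=0$ and $x$ is a multiple of $e_\la$. Since $\beta_\la\ne0$, this forces $x=0$.

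If $z\in\T$, each $\Lambda_k^+$ with $k\in S$ has a point within distance $5w_k$ of $z$. So
\[
\sum_\la\frac{|\al_\la|^2}{|\la-z|^2}\ge\sum_{k\in S}\frac1{25}=\infty,
\]
and $u$ is not in the range of $D-z$. Hence $\pe{x,v}=0$, and $x=0$ because $D-z$ is injective.

The argument for $T^*$ is the same, with $\Lambda_k^-$ in place of $\Lambda_k^+$. Finally, $T$ and $D$ have the same essential spectrum $\T$. For $z\notin\T$, the operator $T-z$ is injective and Fredholm of index zero, hence invertible.
\end{proof}

Let $\Gamma_k^\pm=\{z:|z|=e^{\pm5w_k/8}\}$ be the middle circles of $\Omega_k$. Consider the bounded functional
\[
L(x)=\sum_{|\la|>1}\frac{\pe{x,e_\la}\overline{\beta_\la}}{\la}.
\]
The mean of $1/(\la-z)$ over a circle centred at $0$ is $1/\la$ if $\la$ lies outside the circle, and $0$ if it lies inside. Therefore, for both signs,
\begin{equation}\label{media}
L(x)=\lim_{k\to\infty}\frac1{2\pi i}\int_{\Gamma_k^\pm}\phi_x(z)\,\frac{dz}z .
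\end{equation}
Since $\phi_u=\Delta-1$, Proposition \ref{serie} gives $L(u)=-1$.

\begin{theorem}\label{hiperplano}
If $\sigma_T(x)\ne\T$, then $L(x)=0$.
\end{theorem}

\begin{proof}
There is a point $e^{i\theta}\notin\sigma_T(x)$, and $R(z)x$ is bounded near it. By \eqref{formulas} and Proposition \ref{serie}, there are a disc $V$ centred at $e^{i\theta}$ and a constant $C_x>0$ such that, for all $k$,
\[
|\phi_x|\le C_x\eps_k\ \text{ on }\Omega_k\cap V,\qquad|\phi_x|\le K_k:=C_x/w_k\ \text{ on }\Omega_k .
\]
The second bound uses only the distance from $\Omega_k$ to $\Lambda$.

Fix a large $k$ and put $\eta=w_k/32$. The function $\varphi(s)=\phi_x(e^s)$ is analytic and bounded by $K_k$ on the strip $|\operatorname{Re}s-\frac58w_k|\le4\eta$. For $j\ge0$ let
\[
s_j=\tfrac58w_k+i(\theta+j\eta),\qquad q_j=K_k^{-1}\max_{|s-s_j|\le\eta}|\varphi(s)| .
\]
Then $q_0\le\eps_k$. Apply the three circles theorem with centre $s_j$ and radii $\eta$, $2\eta$, $4\eta$. The disc of radius $2\eta$ contains the disc $|s-s_{j+1}|\le\eta$, so $q_{j+1}\le q_j^{1/2}$.

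The images under the exponential of the discs $|s-s_j|\le\eta$ with $0\le j\le202/w_k$ cover $\Gamma_k^+$. Hence
\[
\max_{\Gamma_k^+}|\phi_x|\le C_x\,w_k^{-1}\,\eps_k^{\,2^{-202/w_k}} .
\]
This tends to $0$ by \eqref{crec2}, and \eqref{media} yields $L(x)=0$.
\end{proof}

\begin{theorem}\label{idempotentes}
If $P$ is a bounded idempotent commuting with $T$, then $P=0$ or $P=I$.
\end{theorem}

\begin{proof}
In this proof the constants may depend on $P$. Put $\psi=-\phi_{Pu}$. Expanding $R(z)Pu=PR(z)u$ by \eqref{resolvente} and \eqref{formulas}, we get
\begin{equation}\label{casi1}
(P-\psi(z))u_z=\Delta(z)(D-z)^{-1}Pu .
\end{equation}
By \eqref{formulas} we also have $\pe{u_z,P^*v}=\Delta(z)\pe{R(z)Pu,v}=-\psi(z)$. So the identity $R(z)^*P^*v=P^*R(z)^*v$ gives in the same way
\begin{equation}\label{casi2}
(P^*-\overline{\psi(z)})v_z=\overline{\Delta(z)}(D^*-\bar z)^{-1}P^*v .
\end{equation}

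\smallskip

\emph{Step 1: $\psi$ is almost constant.} On $\Gamma_k^\pm$ we have
\[
|\Delta|\le C\eps_k,\qquad\|(D-z)^{-1}\|\le C/w_k,\qquad|\psi|\le C/w_k,\qquad\|u_z\|\ge\|u\|/3 .
\]
Apply $P-1+\psi$ to \eqref{casi1}. Since $(P-1+\psi)(P-\psi)=\psi(1-\psi)$, we obtain
\[
|\psi(1-\psi)|\le C\eps_kw_k^{-2}\quad\text{on }\Gamma_k^\pm ,
\]
and the right-hand side tends to $0$. By connectedness, on each of these circles $\psi$ is uniformly close to $0$ or uniformly close to $1$ when $k$ is large.

By \eqref{media}, the means of $\psi$ over all these circles have the common limit $-L(Pu)$. Thus $L(Pu)\in\{0,-1\}$. As $L(u)=-1$, after replacing $P$ by $I-P$ if necessary we may assume that $L(Pu)=0$. Then $|\psi|\le1/2$ on $\Gamma_k^\pm$ for all large $k$.

\smallskip

\emph{Step 2: resolvent bounds.} Applying $P$ to \eqref{casi1} gives
\[
(1-\psi)Pu_z=\Delta\,P(D-z)^{-1}Pu ,
\]
and we may apply $P^*$ to \eqref{casi2} likewise. In view of \eqref{formulas}, for large $k$,
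\begin{equation}\label{cotaR}
\|R(z)Pu\|+\|R(z)^*P^*v\|\le C/w_k\qquad(z\in\Gamma_k^\pm).
\end{equation}
The annulus between $\Gamma_{k-1}^+$ and $\Gamma_k^+$ does not meet $\sigma(T)$, and neither does the one between $\Gamma_{k-1}^-$ and $\Gamma_k^-$. Together they contain $\Lambda_k$. By the maximum principle, \eqref{cotaR} also holds for $z\in\Lambda_k$.

\smallskip

\emph{Step 3: $P$ is compact.} We have $(T-\la)e_\la=\overline{\beta_\la}\,u$ and $(T-\la)^*e_\la=\overline{\al_\la}\,v$. So for $\la\in\Lambda_k$ and $k$ large,
\[
\|Pe_\la\|\le C|\beta_\la|/w_k,\qquad\|P^*e_\la\|\le C|\al_\la|/w_k .
\]
Now $\min\{|\al_\la|,|\beta_\la|\}^2\le|c_\la|$, and
\[
\sum_kw_k^{-2}\sum_{\la\in\Lambda_k}|c_\la|\le C\sum_kw_k^{-2}\eps_{k-1}<\infty .
\]
Let $\Pi$ be the orthogonal projection onto the closed span of the vectors $e_\la$ with $|\beta_\la|\le|\al_\la|$. These estimates show that $P\Pi$ and $P^*(I-\Pi)$ are Hilbert--Schmidt. Hence
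\[
P=P^2=(P\Pi)P+P\big((I-\Pi)P\big)
\]
is compact. The range of $P$ is then a finite-dimensional invariant subspace of $T$. Since $T$ has no eigenvalues, $P=0$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}
(i) Suppose that no continuum with more than one point is contained in $Z(T)$ up to a Borel set of zero capacity. Then Theorem \ref{continuo} applies to every open set, so $T$ has property $(\beta)$ by Theorem \ref{caracterizacion}. By \eqref{adjunto}, the same reasoning applies to $T^*$. Hence $T$ is decomposable by \eqref{lange}.

If $Z(T)$ has zero length, it lies in a Borel set of zero capacity. A continuum contained in the union of two such sets has zero capacity, and is therefore a point. This proves the second assertion.

\smallskip

(ii) Assume that $\sum_na_n<\infty$. By Lemma \ref{longitud}, every $z$ outside a set of zero length satisfies $z\notin\Lambda$ and $\sum_na_n^2/|\la_n-z|^2<\infty$. For such $z$, the formula
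\[
Wg=\sum_n\frac{\pe{Ag,e_n}}{\la_n-z}\,e_n
\]
defines a Hilbert--Schmidt operator $W:\ell^2\to H$. It satisfies $(D-z)W=A$ and $M_T(z)=I+BW$.

If in addition $z\in Z(T)$, the Fredholm alternative provides $g\ne0$ with $BWg=-g$. Then $x=Wg$ is non-zero and
\[
(T-z)x=Ag+ABx=0 .
\]
So $Z(T)$ is contained in $\sigma_p(T)$ up to a set of zero length, and (i) applies. The other case follows by passing to $T^*$.

\smallskip

(iii) Take the operator of Section \ref{sec4}. Statements (a) and (c) are Proposition \ref{autovalores} and Theorem \ref{idempotentes}. By Theorem \ref{hiperplano}, every vector with $\sigma_T(x)\neq\T$ lies in the closed hyperplane $\ker L$.

Finally, suppose that $T$ were decomposable. The cover of $\C$ by $\C\setminus\{1\}$ and $\C\setminus\{-1\}$ would give $u=x_1+x_2$, where $1\notin\sigma_T(x_1)$ and $-1\notin\sigma_T(x_2)$. Then $L(u)=0$, whereas $L(u)=-1$. This proves (b).
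\end{proof}

\subsection{Where the earlier argument fails}\label{fallo}

The proof of \cite[Lemma 3.4]{GG4} uses that
\[
U=(D-\xi)^{-1/2}(T-\xi)=(D-\xi)^{1/2}+\big((D-\xi)^{-1/2}u\big)\otimes v
\]
is a quasiaffinity whenever $T-\xi$ is one. The operator $U$ is indeed injective, but its range need not be dense. If $h=\big((D-\xi)^{-1/2}\big)^*v$ belongs to $H$, then
\[
U^*h=\overline{\Big(1+\sum_\la\frac{\al_\la\overline{\beta_\la}}{\la-\xi}\Big)}\;v .
\]
So $U^*$ has a kernel at every zero $\xi$ of the Borel series with
\[
\sum_\la\frac{|\al_\la|^2+|\beta_\la|^2}{|\la-\xi|}<\infty .
\]
Such a zero is an eigenvalue of $T$ only under the stronger condition $\sum_\la|\al_\la|^2/|\la-\xi|^2<\infty$, and similarly for $T^*$.

In our example, consider a vertical line $\operatorname{Re}z=s$, with $|s|<1$, for which
\[
\sum_\la\frac{|\al_\la|^2+|\beta_\la|^2}{|\operatorname{Re}\la-s|}<\infty .
\]
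These are the lines used in \cite{GG4}, after an irrelevant rescaling. The Borel series converges uniformly on such a line, and the line crosses every $\Omega_k$ near each of its two points on $\T$. By Proposition \ref{serie}, the series vanishes at these two points. Thus the invertibility asserted in \cite[Theorem 3.5]{GG4} fails on every one of these lines. Under the hypothesis of part (ii), Lemma \ref{longitud} shows that the stronger condition fails only on a set of zero length, which is why the threshold is $\ell^1$.

\section*{An open question}

Our results complete the picture for decomposability within the trace class, but they give no information beyond it. The proof of part (i), like that of \cite{GJWZ}, needs the measure $\sum_nC_n\delta_{\la_n}$ to have finite variation. We have not been able to answer the following question, even for $\mathcal C_p$ with $p$ close to $1$.

\begin{question}
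Let $N$ be a normal operator on a separable infinite-dimensional complex Hilbert space, and let $K$ belong to the Schatten class $\mathcal C_p$ with $1<p\le2$. Must $N+K$ have a non-trivial closed invariant subspace?
\end{question}

\end{document}
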